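\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools}
\usepackage[left=3.4cm,right=3.4cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
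\newtheorem{problem}[theorem]{Open Problem}
\numberwithin{equation}{section}

\title[Rates, fluctuations and local laws for the heat flow]{Optimal rates, fluctuations and local laws for the heat flow of polynomials with i.i.d.~roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How close are the zeros of a heat evolved polynomial to their limit distribution? We answer this for polynomials with $n$ i.i.d.~roots of an arbitrary law $\mu_0$ on $\C$ and for every time $t>0$, without moment or regularity assumptions. Smooth linear statistics converge at the optimal rate $n^{-1/2}$, uniformly in $\mu_0$, and satisfy a central limit theorem with explicit variance. For bounded densities we prove a local law down to the optimal scale, up to a logarithm. At the time when the circular law collapses to the semicircle law, the zeros line up on random curves in a strip of width $n^{-1/2}$, which we describe through the concave majorant of a Gaussian field.

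All results rest on a minimax formula for the logarithmic potential at finite degree, whose error is $O(n^{-1}\log^4n)$ for every $\mu_0$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and questions}
A differential operator moves the zeros of a polynomial in a complicated way, yet for large degree their distribution often obeys a simple law. For the heat flow, several such laws of large numbers are now known. This paper is about the next question.
\begin{quotation}
\begin{center}\emph{How fast, and on which scales, do the zeros approach their limit,\\ and what does the difference look like?}\end{center}
\end{quotation}

Let $z_1,z_2,\ldots$ be independent with law $\mu_0$ on $\C$, and put
$$P_n(z):=\prod_{j=1}^n(z-z_j),\qquad D_{t/n}:=\exp\Big(-\frac t{2n}\partial_z^2\Big),\qquad P_{t,n}:=D_{t/n}P_n .$$
Let $\mu_{t,n}$ be the empirical distribution of the zeros of $P_{t,n}$, and let $m_0(z)=\int(z-a)^{-1}\mu_0(\dd a)$ be the Stieltjes transform of $\mu_0$. We write $B(z,r)$ for open disks, $B_r:=B(0,r)$, $\Leb$ for Lebesgue measure on $\C$, $\avg_B$ for the average over $B$ with respect to $\Leb$, and $\Rightarrow$ for weak convergence.

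Hall and Ho \cite[Conj.~1.4]{HH} predicted that for small $t$ the limit of $\mu_{t,n}$ is the push-forward of $\mu_0$ under $T_t(w):=w+tm_0(w)$. Jalowy \cite[Theorem 1.1]{J} proved that $\mu_{t,n}\Rightarrow(T_t)_\#\mu_0$ almost surely, provided that
\begin{align}\label{eq:oldass}
m_0\text{ is $L$-Lipschitz},\qquad t<1/L,\qquad \int\log^{2+\delta}(1+|a|)\,\mu_0(\dd a)<\infty\ \text{ for some }\delta>0.
\end{align}
Other models are treated in \cite{HHJK,As,Vu}, and powers of a fixed polynomial are treated for all times in \cite{HJK}. The strongest result so far is due to Hall and Vu \cite[Theorems 1.5 and 1.12]{HV}, who also report on a related preprint of Chandler. For compactly supported $\mu_0$ with Lipschitz $m_0$, they prove convergence for all times, even for deterministic roots, and they express the limiting potential as a minimax over contours.

These limit theorems are qualitative. The rate in \cite[Theorem 1.10]{J} concerns times $t_n\to0$, and the bound in \cite[Lemma 2.9]{J} is centered at the expectation rather than at the limit. Fluctuations in the framework of exponential profiles are studied in \cite{JM}. For non-real roots and fixed $t>0$, we know of no earlier rate of convergence, central limit theorem or local law.

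In this work, we \textbf{remove all three assumptions in \eqref{eq:oldass} and determine the exact order and the limit law of the error}, see Theorem \ref{thm:main}. The tool is a finite-degree form of the minimax formula, Theorem \ref{thm:finite}. It is precise enough to give local laws, Theorem \ref{thm:local}, and an instance of line formation, Theorem \ref{thm:crit}.

\subsection{Optimal rate and fluctuations for every initial law}
Let $\br a:=1\vee|a|$. For a finite measure $\nu$, the normalized logarithmic potential
$$u_\nu(w):=\int\log\frac{|w-a|}{\br a}\,\nu(\dd a)$$
is subharmonic, whatever the tails of $\nu$. A \emph{contour} is a path from $-i\infty$ to $i\infty$ which follows the imaginary axis outside a bounded set. For fixed $t>0$ define
\begin{align}\label{eq:V}
V_\nu(z):=\inf_{\gamma\text{ contour}}\ \sup_{w\in\gamma}\Big(u_\nu(w)+\Re\frac{(w-z)^2}{2t}\Big).
\end{align}
This is the contour minimax of \cite[\S5]{HV}, which extends the saddle point selection of \cite{BHS,HJK}. Set
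$$U_t:=V_{\mu_0},\qquad\mu_t:=\frac1{2\pi}\Delta U_t,\qquad m_t:=2\partial_zU_t,\qquad\omega_t(z):=z-tm_t(z).$$

\begin{theorem}\label{thm:main}
Let $\mu_0$ be any probability measure on $\C$ and let $t>0$.
\begin{enumerate}[(i)]
\item $\mu_t$ is a probability measure with bounded Stieltjes transform $m_t$, and $\mu_{t,n}\Rightarrow\mu_t$ almost surely. If $m_0$ is $L$-Lipschitz and $t<1/L$, then $\omega_t=T_t^{-1}$ and $\mu_t=(T_t)_\#\mu_0$.
\item For each compact $K$ there is $C=C(t,K)$, independent of $\mu_0$, such that for all $n$ and all real $\varphi\in\mathcal C^2_c(\C)$ supported in $K$,
$$\E\Big|\int\varphi\,\dd(\mu_{t,n}-\mu_t)\Big|\le\frac{C\|\Delta\varphi\|_\infty}{\sqrt n}.$$
\item For such $\varphi$, the function
$\varphi_t(a):=\frac1{2\pi}\int\Delta\varphi(z)\log|\omega_t(z)-a|\,\dd\Leb(z)$
belongs to $L^2(\mu_0)$, and
\begin{align}\label{eq:linear}
\sqrt n\ \E\Big|\int\varphi\,\dd(\mu_{t,n}-\mu_t)-\int\varphi_t\,\dd(\mu_{0,n}-\mu_0)\Big|\longrightarrow0 .
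\end{align}
In particular, $\sqrt n\int\varphi\,\dd(\mu_{t,n}-\mu_t)$ converges in law to a centered Gaussian of variance $\Var\varphi_t(z_1)$. Unless $\mu_0$ is a point mass, this variance is positive for some $\varphi$.
\end{enumerate}
\end{theorem}

Thus the rate in (ii) is optimal for every $\mu_0$ other than a point mass. Atoms, singular parts and arbitrarily heavy tails are allowed, and so are times at or after the breakdown of the transport map.

The fluctuations are not simply carried along by $T_t$, even under \eqref{eq:oldass}. For the circular law, $t<1$ and $\varphi$ supported in the ellipse $T_t(B_1)$, one has $\Delta\varphi_t=(1-t^2)(\Delta\varphi)\circ T_t$, which in general differs from $\Delta(\varphi\circ T_t)$.

The main step is to show that \eqref{eq:V}, applied to the \emph{empirical} measure $\mu_{0,n}$, describes
$$U_{t,n}(z):=\frac1n\log|P_{t,n}(z)|-\frac1n\sum_{j=1}^n\log\br{z_j}$$
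with an error far below the size of the fluctuations.

\begin{theorem}\label{thm:finite}
Let $t>0$, $A\ge1$ and let $K$ be compact. There is $C=C(t,K,A)$ such that for every $\mu_0$ and all $n\ge C$, with probability at least $1-n^{-A}$,
\begin{align}\label{eq:finite}
\avg_{B(z,r)}\big|U_{t,n}-V_{\mu_{0,n}}\big|\le C\,\frac{\log^4n}{n}\qquad\text{for all }z\in K,\ \tfrac1n\le r\le1 .
\end{align}
If $\mu_0$ has a bounded density, then $\log^4n$ can be replaced by $\log n$, with $C$ depending also on the density bound.
\end{theorem}

No such estimate holds for all polynomials, because $z^n-1$ and the Kac polynomials have the same initial limit and different evolved limits, see \cite{HHJK} and \cite[Remark 1.13]{HV}.

\begin{remark}[Idea of proof]
The value $P_{t,n}(z)$ is a contour integral, so the minimax bounds it from above. The difficulty is to exclude cancellation. We pair the integral with the integral of the reciprocal integrand along the paths of steepest ascent. This gives an exact identity, which shows that \emph{every} polynomial attains the minimax bound, up to a power of $n$, after removing at most one root. If $P_n$ itself is far below the bound, we deduce that many well separated roots repair it when removed. Any few of these are then essentially determined by all the other roots, which is very unlikely for an i.i.d.~sample from any law.

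Leaving out a root is the central device of \cite{J}. The identity is a relative of the Christoffel--Darboux formula for multiple Hermite polynomials \cite{BK} and of the twisted period relations \cite{CM}.
\end{remark}

\subsection{Local laws}
For bounded densities we can use rougher test functions and smaller scales.

\begin{theorem}\label{thm:local}
Assume that $\mu_0$ has a bounded density. Let $t>0$, $A\ge1$ and let $K$ be compact. There is $C$ such that for $n\ge C$ the following holds with probability at least $1-n^{-A}$.
\begin{enumerate}[(i)]
\item All $1$-Lipschitz $\varphi$ supported in $K$ satisfy $\big|\int\varphi\,\dd(\mu_{t,n}-\mu_t)\big|\le Cn^{-1/2}\log^2n$.
\item Suppose in addition that $m_t$ is Lipschitz in a neighborhood of $K$. Then for all disks $B(z_0,\rho)\subseteq K$ with $n^{-1/2}\log n\le\rho\le1$ and all $\psi\in\mathcal C^2_c(B_1)$,
$$\Big|\int\frac1{\rho^2}\,\psi\Big(\frac{z-z_0}\rho\Big)\,(\mu_{t,n}-\mu_t)(\dd z)\Big|\le C\|\Delta\psi\|_\infty\frac{\log n}{\rho\sqrt n}.$$
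\end{enumerate}
\end{theorem}

If $m_0$ is $L$-Lipschitz and $t<1/L$, then $m_t=m_0\circ T_t^{-1}$ is Lipschitz and both parts apply to every $K$. The push-forward theorem of \cite{J} therefore holds on all scales $\rho\gg n^{-1/2}\log n$. Both parts are optimal up to logarithms, since $n$ points cannot approximate a bounded density below the scale $n^{-1/2}$.

\subsection{A random push-forward at the critical time}
Let $\mu_0$ be uniform on $B_1$. At $t=1$ the limit collapses to the semicircle law on $[-2,2]$, see \cite[Corollary 1.2]{J}. To resolve the collapse, let $\tilde\mu_n$ be the image of $\mu_{1,n}$ under $x+iy\mapsto x+i\sqrt n\,y$. Let $G$ be the continuous centered Gaussian field with
$$\E\,G(w)G(w')=\Cov\big(\log|w-z_1|,\log|w'-z_1|\big).$$
For $|\xi|<1$, let $\widehat G(\xi,\cdot)$ be the least concave majorant of $\eta\mapsto G(\xi+i\eta)$ on $|\eta|\le\sqrt{1-\xi^2}$.

\begin{theorem}\label{thm:crit}
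With respect to the weak topology, $\tilde\mu_n$ converges in law to the random measure $\mathcal T_\#\mu_0$, where
$$\mathcal T(\xi+i\eta):=2\xi-i\,\partial_\eta\widehat G(\xi,\eta).$$
Almost surely, $\mathcal T_\#\mu_0$ is carried by countably many graphs of continuous functions over subintervals of $(-2,2)$.
\end{theorem}

This describes the line formation asked about in \cite[Open Problem 1.12]{J}, for the circular law at its critical time. There, single lines carry a positive fraction of all zeros. Concave majorants play the same role for shocks of the Burgers equation with random data, cf.~\cite{Si}.

\begin{problem}
Does \eqref{eq:finite} hold with $\log n$ in place of $\log^4n$ for every $\mu_0$? What are the correct powers of the logarithm in Theorem \ref{thm:local}?
\end{problem}

\section{Heat flow at finite degree}\label{sec:finite}
From now on $t>0$ is fixed and $n$ is large. Unless stated otherwise, $K$ is a closed disk centered at $0$, which we enlarge when convenient, and $z\in K$. Constants $C$ may change from line to line and depend only on $t$ and $K$.

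\subsection{Recursion and duality formulas}
For a measure $\nu$ and $0\le r\le1$ put
$$\Phi(w):=u_\nu(w)+\Re\frac{(w-z)^2}{2t},\qquad u^r_\nu(w):=\int\log\frac{|w-a|\vee r}{\br a}\,\nu(\dd a).$$
Then $u_\nu^r(w)$ is the mean of $u_\nu$ over $\partial B(w,r)$, and Jensen's formula reads
\begin{align}\label{eq:jensen}
u^r_\nu(w)-u_\nu(w)=\int_0^r\nu(B(w,\rho))\,\frac{\dd\rho}\rho .
\end{align}
Let $\M_R[u](z)$ be the minimax \eqref{eq:V} with $u$ in place of $u_\nu$, taken over paths in $\overline B_R$ from $-iR$ to $iR$.

If $\nu$ has finite support, then $\Phi$ is, up to a constant, the real part of the multivalued function $S(w)=\int\log(w-a)\,\nu(\dd a)+(w-z)^2/(2t)$. An \emph{ascent path} is a path in $\C\setminus\supp\nu$ along which $\Im S$ is constant and $\Phi$ increases strictly to $+\infty$. It \emph{goes right} or \emph{left} if $\Re w$ tends to $+\infty$ or $-\infty$ along it.

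\begin{lemma}[The saddle point]\label{lem:saddle}
There is $R=R(t,K)$ such that the following holds for all finitely supported $\nu$ of mass at most $2$. We have $V_\nu(z)=\M_R[u_\nu](z)=\Phi(\sigma)$ for a critical point $\sigma\in B_R$ of $\Phi$. One ascent path from $\sigma$ goes right and another goes left. Moreover,
\begin{align}\label{eq:frost}
\nu(B(\sigma,r))\le C\sqrt r\qquad\text{for all }r>0 .
\end{align}
\end{lemma}

\begin{lemma}[Continuity]\label{lem:cont}
For all $\nu$ of mass at most $2$ and $0<r<1$, we have on $K$
$$V_\nu=\M_R[u_\nu],\qquad0\le\M_R[u^r_\nu]-V_\nu\le C\sqrt r.$$
The function $V_\nu$ is bounded by $C$ and $C$-Lipschitz on $K$. If $\nu_j\Rightarrow\nu$, then $V_{\nu_j}\to V_\nu$ uniformly on $K$.
\end{lemma}

For a polynomial $Q\ne0$ of degree at most $2n$, let $f_Q(w):=Q(w)e^{n(w-z)^2/(2t)}$. Computing Gaussian moments and shifting the line of integration gives
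\begin{align}\label{eq:ell}
\ell(Q):=(D_{t/n}Q)(z)=-i\sqrt{\frac n{2\pi t}}\int_{i\R}f_Q(w)\,\dd w .
\end{align}
We will compare
$$\ell^*(Q):=\max_{|\zeta-z|\le1/n}|D_{t/n}Q(\zeta)|\qquad\text{and}\qquad M(Q):=\inf_{\gamma\text{ contour}}\ \sup_\gamma|f_Q| .$$
Call $Q$ \emph{normalized} if $Q=\prod_j(w-a_j)/\br{a_j}$. In that case $|f_Q|=e^{n\Phi}$ and $M(Q)=e^{nV_\nu(z)}$ for $\nu=\frac1n\sum_j\delta_{a_j}$. For a root $a$ of $Q$ we write $Q^{[a]}:=Q/(w-a)$.

\begin{lemma}[Adding and removing roots]\label{lem:roots}
Let $\deg Q\le2n$ and let $a$ be a root of $Q$. Then
\begin{gather}
|\ell(Q)|\le n^CM(Q),\label{eq:upper}\\
n^{-C}\br a\,M(Q^{[a]})\le M(Q)\le n^C\br a\,M(Q^{[a]}).\label{eq:oneroot}
\end{gather}
If $F$ is monic of degree $k\le n$, and if $a$ and the roots of $F$ have modulus at most $\Lambda$, where $\Lambda\ge1$, then
\begin{align}\label{eq:mult}
|\ell(FQ)|+\big|\ell(FQ^{[a]})-F(a)\ell(Q^{[a]})\big|\le(n\Lambda)^{Ck}\,\ell^*(Q).
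\end{align}
\end{lemma}

The key deterministic fact is the following converse of \eqref{eq:upper}.

\begin{prop}[Duality]\label{prop:dual}
There is $C_1=C_1(t,K)$ such that for $\deg Q\le 2n$,
$$M(Q)\le n^{C_1}\max\Big(|\ell(Q)|,\ \max_{Q(a)=0,\ |a|\le n^{C_1}}|\ell(Q^{[a]})|\Big).$$
\end{prop}

These four statements are proved in Section \ref{sec:lemmas}. We first deduce Theorem \ref{thm:finite} from them.

\subsection{Absence of cancellation}

\begin{prop}\label{prop:prob}
For $A\ge1$ there is $C_A=C_A(t,K)$ such that for every $\mu_0$, $z\in K$ and $n\ge C_A$,
$$\P\big(\ell^*(P_n)\le e^{-C_A\log^4n}M(P_n)\big)\le n^{-A}.$$
For bounded densities, $\log^4n$ can be replaced by $\log n$, with $C_A$ depending also on the density bound.
\end{prop}

\begin{proof}
Write $P=P_n$. We have $\ell(P)=\ell(wP^{[z_j]})-z_j\ell(P^{[z_j]})$, and $P^{[z_j]}$ is independent of $z_j$. If $\mu_0$ has a bounded density, the event $|\ell(P)|<n^{-A-1}|\ell(P^{[z_j]})|$ therefore has probability $O(n^{-2A-2})$. A union bound and Proposition \ref{prop:dual} settle this case.

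For general $\mu_0$ set
$$q:=\lceil A\log n\rceil+1,\quad b:=8(A+2)\log n,\quad k:=\lceil30qb\rceil,\quad\theta:=n^{-C_2k},\quad\Lambda:=n^{C_1}.$$
Here $C_2=C_2(t,K)$ is large, and the constants $C$ below do not depend on it. Since $\log\theta^{-3q}=O(\log^4n)$, it suffices to bound the probability of
$$\mathcal B:=\{\ell^*(P)\le\theta^{3q}M(P)\}.$$
Call a root $a$ of $P$ \emph{pivotal} if $|a|\le\Lambda$ and $|\ell(P^{[a]})|\ge\theta M(P)$.

\emph{Step 1: On $\mathcal B$ there are $k$ pivotal roots with mutual distances at least $\theta$.}
Suppose that a maximal such family has fewer than $k$ elements, and let $F$ be the monic polynomial with these roots. Every root $a$ of $P$ with $|a|\le\Lambda$ satisfies
$$|F(a)\,\ell(P^{[a]})|\le n^{Ck}\theta M(P).$$
If $a$ is not pivotal, this follows from $|F(a)|\le(2\Lambda)^k$. If $a$ is pivotal, one factor of $F(a)$ is smaller than $\theta$ by maximality, and $|\ell(P^{[a]})|\le n^CM(P)$ by \eqref{eq:upper} and \eqref{eq:oneroot}.

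By \eqref{eq:mult}, on $\mathcal B$ both $|\ell(FP)|$ and $|\ell(FP^{[a]})|$ are then at most $n^{Ck}\theta M(P)$. All roots of $FP$ are roots of $P$. Hence \eqref{eq:oneroot} and Proposition \ref{prop:dual} give
$$n^{-Ck}M(P)\le M(FP)\le n^{Ck}\theta M(P),$$
which is false for large $C_2$.

\emph{Step 2: Marked tuples.}
Partition $\C$ by a grid of half-open squares of side $\theta^2$, called cells. Call an ordered $q$-tuple $I$ of distinct indices \emph{marked} if $\mathcal B$ holds and, for all distinct $i,j\in I$,
$$|z_i|\le2\Lambda,\qquad|\ell(P^{[z_i]})|\ge\tfrac12\theta M(P),\qquad|z_i-z_j|\ge\tfrac12\theta .$$
For roots $a\ne a'$ we have $P^{[a]}-P^{[a']}=(a-a')P/((w-a)(w-a'))$. If they lie in the same cell, \eqref{eq:upper} and \eqref{eq:oneroot} give $|\ell(P^{[a]})-\ell(P^{[a']})|\le n^C\theta^2M(P)\le\frac12\theta M(P)$. So on $\mathcal B$, Step 1 provides $k$ occupied cells with the following property: choosing $q$ of them, and one index $i$ with $z_i$ in each, always gives a marked tuple.

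\emph{Step 3: A marked tuple is almost determined by the other roots.}
Fix $I$ and $Q=\prod_{j\notin I}(w-z_j)$. Suppose that two values of $(z_i)_{i\in I}$ both make $I$ marked, and write the corresponding polynomials as $P=FQ$ and $\tilde P=\tilde FQ$. Let $a$ be a root of $\tilde F$. Since $F\tilde P^{[a]}=\tilde F^{[a]}P$, two applications of \eqref{eq:mult} give
$$|F(a)\,\ell(\tilde P^{[a]})|\le n^{Cq}\big(\ell^*(P)+\ell^*(\tilde P)\big)\le n^{Cq}\theta^{3q}M(\tilde P).$$
In the last step we used $M(P)\le n^{Cq}M(\tilde P)$, which follows from \eqref{eq:oneroot}. Thus $|F(a)|\le n^{Cq}\theta^{3q-1}$. All roots of $F$ except the one nearest to $a$ are at distance at least $\theta/4$ from $a$. The nearest one is therefore within $n^{Cq}\theta^{2q}\le\theta^2$ of $a$.

Keeping $F$ fixed and varying $\tilde F$, we conclude: given $(z_j)_{j\notin I}$, there are at most $9q$ cells which contain all $z_i$, $i\in I$, whenever $I$ is marked.

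\emph{Step 4: Counting.}
Let $p(a)$ be the $\mu_0$-mass of the cell containing $a$, and let
$$Z:=\sum_{I\text{ marked}}\ \prod_{i\in I}\frac1{np(z_i)} .$$
The integral of $1/p$ over a cell with respect to $\mu_0$ is at most $1$. There are at most $n^q$ tuples, so Step 3 and Fubini's theorem give $\E Z\le(9q)^q$.

At most $n$ cells have $np>b$. By Chernoff's bound, each of them contains fewer than $np/2$ of the $z_j$ with probability at most $e^{-b/8}=n^{-A-2}$. So outside an event of probability $n^{-A-1}$, every occupied cell contains at least $np/b$ of the $z_j$. If in addition $\mathcal B$ holds, Step 2 gives $Z\ge((k-q)/b)^q\ge(29q)^q$. By Markov's inequality,
$\P(\mathcal B)\le n^{-A-1}+(9/29)^q\le n^{-A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $v:=U_{t,n}-V_{\mu_{0,n}}$, and let $\delta_n:=n^{-1}\log^4n$, or $n^{-1}\log n$ for a bounded density. By \eqref{eq:upper}, $v\le Cn^{-1}\log n$ on the enlarged disk $K$.

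Apply Proposition \ref{prop:prob} with $A+3$ at all points $z\in K$ of a grid of mesh $1/n$. With probability at least $1-n^{-A}$, each of them has a point $\zeta$ within distance $1/n$ such that $U_{t,n}(\zeta)\ge V_{\mu_{0,n}}(z)-O(\delta_n)$. Since $U_{t,n}$ is subharmonic and $V_{\mu_{0,n}}$ is Lipschitz, $\avg_{B(\zeta,2/n)}v\ge-O(\delta_n)$. Together with the upper bound this gives $\avg_{B(\zeta,2/n)}|v|=O(\delta_n)$. As $B(\zeta,2/n)\supseteq B(z,1/n)$, a disk of radius $r\ge1/n$ is covered by $O(n^2r^2)$ of these disks, and \eqref{eq:finite} follows.
\end{proof}

\subsection{Proofs of the Lemmas}\label{sec:lemmas}
We use the Beurling--Nevanlinna theorem \cite[\S4.5]{Ra} in the following form. If $v\le1$ is subharmonic on $B(w_0,1)$ and every circle $\partial B(w_0,r)$, $r<1$, contains a point where $v\le0$, then
\begin{align}\label{eq:beur}
v(w)\le\tfrac4\pi|w-w_0|^{1/2}.
\end{align}

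From
\begin{align}\label{eq:kernel}
\frac{1\wedge|w-a|}{1+|w|}\le\frac{|w-a|}{\br a}\le1+|w|
\end{align}
we get $u_\nu\le u_\nu^r\le2\log(1+|w|)$ for every $\nu$ of mass at most $2$. Call a line \emph{good} if $u_\nu\ge-4-2\log(1+|w|)$ on it. Since $\int_\R|\log(1\wedge|x|)|\,\dd x=2$, every vertical or horizontal strip of width $1$ contains a good line.

In this subsection we write $w-z=x+iy$, so that $\Phi=u_\nu+(x^2-y^2)/(2t)$. Fix $C_0=C_0(t,K)$ such that $\Phi\le C_0$ on $i\R$ and on $\{x=0\}$, and $\Phi\ge-C_0$ on a good horizontal line in $\{|\Im w|\le1\}$. Every contour crosses this line, so $|V_\nu(z)|\le C_0$.

\begin{proof}[Proof of Lemma \ref{lem:saddle}]
For large $|w|$ we have $\nabla\Phi=(x,-y)/t+O(1/|w|)$. So $y$ stays bounded along an upward gradient line, and such a line either converges to one of the finitely many critical points or has $x\to\pm\infty$. At a critical point we may continue in any direction of steepest ascent. Hence an ascent path starts from every point outside $\supp\nu$, and every ascent path goes right or left.

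\emph{Step 1: Ascent paths do not return.} Let $X>1+\max_K|z|$ be a large constant, and choose good lines $x=X_\pm$ with $X\le\pm X_\pm\le X+1$. We claim that no ascent path runs from $\{x=X_\pm\}$ to $\{x=0\}$.

Otherwise it contains a simple arc from a point $w_1$ on the first line to a point $w_2$ on the second, lying between the two lines. Attach horizontal rays at $w_1$ and $w_2$ that point away from this strip. By the Jordan curve theorem, $\arg(w-a)$ changes by $\pm\pi$ along the resulting simple curve, for every $a$ not on it. Each ray contributes at most $\pi$ in modulus. So the change along the arc is at most $3\pi$ in modulus, and by continuity this also holds for $a$ on the rays.

Since $\Im S=xy/t+\int\arg(w-a)\,\nu(\dd a)$ is constant on the arc, $|xy|\le6\pi t$ at $w_1$. For large $X$ this gives $|y|\le1$ at $w_1$, and hence
$$\Phi(w_1)\ge\frac{X^2-1}{2t}-C\log X>C_0\ge\Phi(w_2).$$
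This contradiction proves the claim. In particular, ascent paths from $\{x=X_+\}$ go right and those from $\{x=X_-\}$ go left.

\emph{Step 2: The saddle point.} Choose $Y=Y(t,K)$ such that
\begin{align}\label{eq:valley}
2\log(1+|w|)+\frac{x^2-y^2}{2t}<-C_0-1\qquad\text{for }|x|\le X+1,\ |y|\ge Y .
\end{align}
We call this region the \emph{valleys}. Its points never affect the supremum along a contour. Choose $R=R(t,K)$ such that $B_R$ contains $\{|x|\le X+1,|y|\le Y\}$.

Let $c$ be the infimum of $\max\Phi$ over paths crossing the rectangle $\mathcal R:=\{X_-\le x\le X_+,\ |y|\le Y\}$ from bottom to top. Extending such paths through the valleys shows $V_\nu(z)\le\M_R[u_\nu](z)\le c$. The compact set $\{\Phi\ge c\}\cap\mathcal R$ meets all these paths. By planar duality it contains a continuum $\mathcal K$ joining the left and right sides of $\mathcal R$.

All ascent paths going right end in the same component $\Omega_+$ of $\{\Phi>c\}$, and all those going left end in the same component $\Omega_-$. Since ascent paths start everywhere,
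$$\{\Phi>c\}=\Omega_+\cup\Omega_-,\qquad\{\Phi\ge c\}=\overline\Omega_+\cup\overline\Omega_- .$$
Moreover $\Omega_+\ne\Omega_-$. Otherwise a path in $\{\Phi>c\}$ would cross $\mathcal R$ from left to right, contradicting the definition of $c$. By Step 1, $\mathcal K$ meets both closures. Being connected, it contains a point $\sigma\in\overline\Omega_+\cap\overline\Omega_-$, and $\Phi(\sigma)=c$.

In a local holomorphic coordinate $\zeta$ at $\sigma$ we have $S-S(\sigma)=\zeta^j$. So near $\sigma$ the set $\{\Phi>c\}$ consists of $j$ sectors, each containing the start of an ascent path from $\sigma$. Both $\Omega_+$ and $\Omega_-$ contain a sector. Thus $j\ge2$, and there are ascent paths from $\sigma$ to the right and to the left. Their union meets every contour, so $V_\nu(z)\ge c$.

Finally, every circle around $\sigma$ meets both $\Omega_+$ and $\Omega_-$, and so contains a point with $\Phi\le c$. By \eqref{eq:beur}, $\Phi(w)\le\Phi(\sigma)+C|w-\sigma|^{1/2}$ on $B(\sigma,1)$. Now \eqref{eq:jensen} with radius $2r$ gives \eqref{eq:frost} for $r<1/2$, and the other radii are trivial.
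\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cont}]
Let $R'\ge R$ and let $\gamma$ be a contour which follows $i\R$ outside $\overline B_{R'}$. Then $\Phi$ is bounded above within distance $1$ of $\gamma$, we have $\sup_\gamma\Phi\ge-C_0$, and $\gamma$ meets every circle centered on $\gamma$. Hence \eqref{eq:beur} gives
\begin{align}\label{eq:thick}
\Phi(w)\le\sup_\gamma\Phi+C_{R'}\dist(w,\gamma)^{1/2}\qquad\text{if }\dist(w,\gamma)<1 .
\end{align}
Taking circle means, $0\le\M_{R'}[u^r_\nu]-\M_{R'}[u_\nu]\le C_{R'}\sqrt r$.

For fixed $r>0$, weak convergence $\nu_j\Rightarrow\nu$ implies $u^r_{\nu_j}\to u^r_\nu$ locally uniformly. So $\nu\mapsto\M_{R'}[u_\nu](z)$ is continuous. It equals $\M_R[u_\nu](z)$ for finitely supported $\nu$ by Lemma \ref{lem:saddle}, and hence for all $\nu$. Since $V_\nu=\inf_{R'\ge R}\M_{R'}[u_\nu]$, we get $V_\nu=\M_R[u_\nu]$. This is $C$-Lipschitz in $z$ because $\Re(w-z)^2$ is, uniformly for $|w|\le R$. In particular, pointwise convergence of $V_{\nu_j}$ is uniform on $K$.
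\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:roots}]
By homogeneity we may assume that $Q$ is normalized. Take a contour $\gamma$ which follows $i\R$ outside $\overline B_R$ and has $\sup_\gamma\Phi\le V_\nu(z)+1/n$. By \eqref{eq:thick}, $|f_Q|\le CM(Q)$ within distance $2n^{-2}$ of $\gamma$.

The closed squares of a grid of mesh $n^{-2}$ that meet $\gamma\cap\overline B_R$ contain a polygonal path from $-iR$ to $iR$ of length $O(n^2)$. We deform the line in \eqref{eq:ell} to this path and the two remaining rays. On the rays $e^{n\Phi}\le CM(Q)e^{\Phi}$, and $e^\Phi$ has a bounded integral. This proves \eqref{eq:upper}.

The upper bound in \eqref{eq:oneroot} follows from \eqref{eq:kernel} on $\overline B_R$. For the lower bound, replace the part of $\gamma$ between its first and last visits to $\overline B(a,n^{-2})$ by an arc of the boundary circle. On the new contour, $|f_Q|\le CM(Q)$ and $\br a/|w-a|\le n^2(1+|w|)$. Its part outside $B_{R+1}$ lies in the valleys. Hence $\br aM(Q^{[a]})\le Cn^2M(Q)$.

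For \eqref{eq:mult} we use the commutation rule $D_{t/n}(wQ)(\zeta)=(\zeta-\frac tn\partial_\zeta)D_{t/n}Q(\zeta)$, see \cite[Lemma 2.2]{J}. Apply it $j\le k$ times, each time using Cauchy's estimate and shrinking the disk around $z$ by $1/(kn)$. This gives $|\ell(w^jQ)|\le(C+tk)^j\ell^*(Q)$. Now $FQ^{[a]}-F(a)Q^{[a]}=\frac{F-F(a)}{w-a}Q$, and the coefficients of $F$ and of $\frac{F-F(a)}{w-a}$ are at most $(n\Lambda)^{Ck}$ in modulus.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
Let $Q$ be normalized with roots $a_j$, and put $f=f_Q$ and $M=M(Q)\in[e^{-C_0n},e^{C_0n}]$.

\emph{Step 1: The dual path.} Choose $Y_1\in[n^2,2n^2]$ and $X_1\in[n^3,2n^3]$ such that the four lines $y=\pm Y_1$ and $x=\pm X_1$ have distance at least $1$ from all roots. On them $|\nabla u_\nu|\le2$. So ascent paths cannot leave $\{|y|<Y_1\}$ and cannot enter $\{|x|<X_1\}$. Follow the two ascent paths of Lemma \ref{lem:saddle} until they hit $x=\pm X_1$, and call their union $\Gamma_0$. Continue vertically to $y=Y_1$ and then horizontally to infinity. This gives a simple, piecewise analytic path $\Gamma$ from left to right. We claim that
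\begin{align}\label{eq:dualint}
\int_\Gamma\Big(1+\frac1{|\zeta-a_j|}\Big)\frac{|\dd\zeta|}{|f(\zeta)|}\le\frac{n^C}M\qquad\text{for all }j.
\end{align}

On the straight pieces, $|\zeta-a_j|\ge1$ and $\Phi\ge x^2/(4t)$ by \eqref{eq:kernel}, so they contribute at most $1/M$. On $\Gamma_0$ we have $|f|\ge M$, and $\arg f$ is constant. Since $|f'|\le\exp(n^C)$ within distance $1$ of the box $\{|x|\le X_1,|y|\le Y_1\}$, the roots have distance at least $\exp(-n^C)$ from $\Gamma_0$.

Consider a horizontal or vertical line which contains no root and does not pass through $z$. Along it, the derivative of $\arg f$ is a nonzero rational function with at most $4n$ zeros, and the total variation of $\arg f$ inside the box is at most $n^C$. So the line meets $\Gamma_0$ at most $n^C$ times. With $|\dd\zeta|\le|\dd x|+|\dd y|$, it follows that $\Gamma_0$ has length at most $n^C$ and that
$$\int_{\Gamma_0}\frac{|\dd\zeta|}{|\zeta-a_j|}\le n^C\int_{-X_1}^{X_1}\frac{\dd x}{|x|\vee\exp(-n^C)}\le n^C .$$
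This proves \eqref{eq:dualint}.

\emph{Step 2: The identity.} For $w\notin\Gamma$ let
$$H(w):=f(w)\int_\Gamma\frac{\dd\zeta}{(\zeta-w)f(\zeta)},\qquad h(w):=\frac{f'(w)}{f(w)}=\sum_j\frac1{w-a_j}+\frac nt(w-z).$$
Differentiating and integrating by parts in $\zeta$, we find
$$H'(w)=f(w)\int_\Gamma\frac{h(w)-h(\zeta)}{\zeta-w}\frac{\dd\zeta}{f(\zeta)}=\sum_j\frac{f(w)}{w-a_j}\int_\Gamma\frac{\dd\zeta}{(\zeta-a_j)f(\zeta)}-\frac ntf(w)\int_\Gamma\frac{\dd\zeta}{f(\zeta)} .$$
Integrate this along a vertical line which meets $\Gamma$ finitely often and transversally. The function $H$ tends to $0$ at both ends. By the Sokhotski--Plemelj formula it jumps by $\pm2\pi i$ at each crossing, according to the orientation of the crossing, and these signs add up to $\pm1$. With \eqref{eq:ell} we obtain
\begin{align}\label{eq:identity}
\bigg|\sum_j\ell(Q^{[a_j]})\int_\Gamma\frac{\dd\zeta}{(\zeta-a_j)f(\zeta)}-\frac nt\,\ell(Q)\int_\Gamma\frac{\dd\zeta}{f(\zeta)}\bigg|=\sqrt{\frac{2\pi n}t}.
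\end{align}
By \eqref{eq:dualint}, $M\le n^C\max\big(|\ell(Q)|,\max_j|\ell(Q^{[a_j]})|\big)$. Finally, $|\ell(Q^{[a]})|\le n^CM/\br a$ by \eqref{eq:upper} and \eqref{eq:oneroot}. So roots with $|a|>n^{C_1}$ cannot attain this maximum if $C_1$ is large.
\end{proof}

\section{Convergence and fluctuations}
\subsection{The limit and the push-forward}
We use the standard fact that vague convergence of measures of mass at most $1$ implies $L^1_{\rm loc}$ convergence of their Stieltjes transforms, see \cite[Lemma 2.7]{J}.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Almost surely $\mu_{0,n}\Rightarrow\mu_0$. By Lemma \ref{lem:cont}, Theorem \ref{thm:finite} and the Borel--Cantelli lemma, $U_{t,n}\to U_t$ in $L^1_{\rm loc}$ almost surely. So $U_t$ is subharmonic, $\mu_{t,n}\to\mu_t$ vaguely, and $m_t$ is the Stieltjes transform of $\mu_t$.

The value \eqref{eq:V} does not change if contours follow another vertical line at infinity. Hence, if $\nu$ is the translate of $\mu_0$ by $-z_0$, then $V_\nu(z)=U_t(z+z_0)-u^1_{\mu_0}(z_0)$. Lemma \ref{lem:cont}, applied to $\nu$ on the unit disk, shows that $m_t$ and $U_t-u^1_{\mu_0}$ are bounded on $\C$. The total Riesz mass of a subharmonic function is the limit of its mean over $\partial B_r$ divided by $\log r$. For $u^1_{\mu_0}$ it is $1$, so $\mu_t(\C)=1$ and the convergence is weak.

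Now let $m_0$ be $L$-Lipschitz with $tL<1$. Then $T_t$ is a bi-Lipschitz homeomorphism with Jacobian $J>0$ almost everywhere. Since $\nabla u_{\mu_0}=\overline{m_0}$, the function $\Phi$ is convex on horizontal lines and concave on vertical lines, and $w=T_t^{-1}(z)$ is a critical point. Using the two lines through this point, we find $U_t(z)=\Phi(T_t^{-1}(z))$. Hence $m_t(z)=(z-T_t^{-1}(z))/t$, that is, $\omega_t=T_t^{-1}$. As in \cite[Proposition 2.11]{J}, inverting the Jacobi matrix gives, for almost every $w$,
$$(\partial_{\bar z}m_t)(T_t(w))=\frac{\partial_{\bar w}T_t(w)}{tJ(w)}=\frac{\partial_{\bar w}m_0(w)}{J(w)}.$$
This is the change of variables formula for $\mu_t=(T_t)_\#\mu_0$.
\end{proof}

\subsection{Linearization}
For a probability measure $\nu$ let $\omega_\nu(z):=z-2t\partial_zV_\nu(z)$. By part (i), $2\partial_zV_\nu$ is the Stieltjes transform of the probability measure $\frac1{2\pi}\Delta V_\nu$. With Lemma \ref{lem:cont} it follows that
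\begin{align}\label{eq:omegacont}
\nu_j\Rightarrow\nu\quad\text{implies}\quad\omega_{\nu_j}\to\omega_\nu\text{ in }L^1_{\rm loc}.
\end{align}
The next lemma differentiates $V_\nu$ with respect to $\nu$. It is an instance of the principle that minimax values solve Hamilton--Jacobi equations, cf.~\cite{Ch}.

\begin{lemma}[Interpolation]\label{lem:interp}
For every probability measure $\nu$ and almost every $z\in K$,
\begin{align}\label{eq:frost2}
|\omega_\nu(z)|\le R,\qquad\nu(B(\omega_\nu(z),r))\le C\sqrt r\quad\text{for all }r>0.
\end{align}
If $\nu_0,\nu_1$ are probability measures, $\nu_s:=(1-s)\nu_0+s\nu_1$ and $0<r\le1$, then for almost every $z\in K$,
\begin{align}\label{eq:interp}
\Big|V_{\nu_1}(z)-V_{\nu_0}(z)-\int_0^1(u^r_{\nu_1}-u^r_{\nu_0})(\omega_{\nu_s}(z))\,\dd s\Big|\le Cr^{1/4}.
\end{align}
\end{lemma}

Define the empirical fields
$$G_n^r:=\sqrt n\,(u^r_{\mu_{0,n}}-u^r_{\mu_0}),\qquad G_n:=G_n^{r_n},\qquad r_n:=n^{-4}.$$
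For $\kappa>0$, let $E_\kappa$ be the set of $w\in\overline B_R$ such that $\mu_0(B(w,r))\le\kappa\sqrt r$ for all $r>0$.

\begin{lemma}[The empirical field]\label{lem:emp}
For $r_n\le\rho\le1$,
\begin{align*}
\E\sup_{E_\kappa}|G_n-G^\rho_n|&\le C\big(\kappa^{1/4}\rho^{1/8}+n^{-1/4}\log n\big),\\
\E\sup_{w\ne w'\in\overline B_R}\frac{|G^\rho_n(w)-G^\rho_n(w')|^2}{|w-w'|}&\le\frac C{\rho^2}.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii) and (iii)]
Both $\int\varphi\,\dd\mu_{t,n}$ and $\frac1{2\pi}\int V_{\mu_{0,n}}\Delta\varphi\,\dd\Leb$ are bounded by $\|\varphi\|_\infty\le C\|\Delta\varphi\|_\infty$. This handles small $n$ and the exceptional event in Theorem \ref{thm:finite}, which therefore gives
\begin{align}\label{eq:reduce}
\E\Big|\int\varphi\,\dd(\mu_{t,n}-\mu_t)-\frac1{2\pi}\int(V_{\mu_{0,n}}-U_t)\Delta\varphi\,\dd\Leb\Big|\le C\|\Delta\varphi\|_\infty\frac{\log^4n}n .
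\end{align}

Let $\nu_s:=(1-s)\mu_0+s\mu_{0,n}$. By \eqref{eq:interp}, almost everywhere on $K$,
$$\sqrt n\,(V_{\mu_{0,n}}-U_t)=\int_0^1G_n\circ\omega_{\nu_s}\,\dd s+O(n^{-1/2}).$$
By \eqref{eq:frost2}, $\omega_{\nu_s}(z)\in E_{C/(1-s)}$ and $\omega_t(z)\in E_C$ for almost every $z\in K$. Note that $(1-s)^{-1/4}$ is integrable and $G^1_n(0)=0$. So Lemma \ref{lem:emp} with $\rho=1$ shows $\E\|V_{\mu_{0,n}}-U_t\|_{L^1(K)}\le Cn^{-1/2}$, which proves (ii).

For fixed $\rho$, the same lemma and the Cauchy--Schwarz inequality give
\begin{multline*}
\E\big\|\sqrt n\,(V_{\mu_{0,n}}-U_t)-G_n\circ\omega_t\big\|_{L^1(K)}\\
\le C\big(\rho^{1/8}+n^{-1/4}\log n\big)+\frac C\rho\Big(\E\int_0^1\|\omega_{\nu_s}-\omega_t\|_{L^1(K)}\,\dd s\Big)^{1/2}.
\end{multline*}
The last expectation tends to $0$ by \eqref{eq:omegacont} and dominated convergence. Letting $n\to\infty$ and then $\rho\to0$, we see that the left side tends to $0$.

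By \eqref{eq:jensen}, \eqref{eq:kernel} and \eqref{eq:frost2}, for almost every $z\in K$,
$$\E\big|(G_n-G^0_n)(\omega_t(z))\big|\le C\sqrt{nr_n},\qquad\int\log^2\frac{|\omega_t(z)-a|}{\br a}\,\mu_0(\dd a)\le C .$$
Since $\int\Delta\varphi\,\dd\Leb=0$, the second bound shows that $\varphi_t\in L^2(\mu_0)$, and Fubini's theorem gives
$$\frac1{2\pi}\int(G_n^0\circ\omega_t)\,\Delta\varphi\,\dd\Leb=\sqrt n\int\varphi_t\,\dd(\mu_{0,n}-\mu_0).$$
With \eqref{eq:reduce} this proves \eqref{eq:linear}, and the classical central limit theorem applies.

Suppose finally that all variances vanish and that $\mu_0$ is not a point mass. For $\mu_0$-almost every $a$, the function $\log|\omega_t-a|$ is locally integrable, and $\varphi_t(a)=\int\varphi_t\,\dd\mu_0$ for all $\varphi$ in a countable dense family. Take two such points $a\ne a'$. By Weyl's lemma, $\log|\omega_t-a|-\log|\omega_t-a'|$ agrees almost everywhere with a harmonic function on $\C$. This function tends to $0$ at infinity, because $\omega_t(z)-z$ is bounded, so it vanishes. Then $\omega_t$ takes almost all its values in a line, which contradicts the boundedness of $\omega_t(z)-z$.
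\end{proof}

\subsection{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
First let $\nu_0,\nu_1$ have finite support, and let $0<s<1$. The critical points of $\Phi$ for $\nu_s$ solve $w+t\int(w-a)^{-1}\nu_s(\dd a)=z$. They are the roots of a monic polynomial whose coefficients are polynomials in $(s,z)$. For each $s$, they are simple for all but finitely many $z$. Considering the discriminant, we also see that for all but finitely many $z$ they are simple for all but finitely many $s$.

Where they are simple, they form local analytic branches $\sigma_i(s,z)$, and the critical values $v_i:=\Phi(\sigma_i)$ satisfy
$$2\partial_zv_i=\frac{z-\sigma_i}t,\qquad\partial_sv_i=(u_{\nu_1}-u_{\nu_0})(\sigma_i).$$
The gradients in $z$ are distinct. So for each $s$ the values $v_i$ are distinct for almost every $z$. By Lemmas \ref{lem:saddle} and \ref{lem:cont}, $V_{\nu_s}(z)$ is jointly continuous and always equals one of the $v_i$. Near a point $(s,z)$ where these are distinct, it therefore coincides with a single branch, namely that of the saddle point $\sigma$. At such points
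$$\omega_{\nu_s}(z)=\sigma,\qquad\partial_sV_{\nu_s}(z)=(u_{\nu_1}-u_{\nu_0})(\sigma).$$
Taking $\nu_0=\nu_1=\nu$, we obtain \eqref{eq:frost2} from \eqref{eq:frost}.

By \eqref{eq:frost}, $\nu_1(B(\sigma,\rho))\le1\wedge(C\sqrt\rho/s)\le C\rho^{1/4}s^{-1/2}$, and similarly for $\nu_0$. So by \eqref{eq:jensen}, replacing $u$ by $u^r$ changes the formula for $\partial_sV_{\nu_s}$ by at most $Cr^{1/4}(s(1-s))^{-1/2}$. In particular, this derivative is integrable. For almost every $z$, the function $s\mapsto V_{\nu_s}(z)$ is continuous on $[0,1]$. Outside a finite set it is a continuous selection from finitely many analytic functions, and thus locally Lipschitz. Integrating its derivative gives \eqref{eq:interp}.

General measures are weak limits of finitely supported ones. Along such approximations, $V$ and $u^r$ converge locally uniformly. By \eqref{eq:omegacont}, the maps $\omega$ converge almost everywhere along a subsequence. So \eqref{eq:interp} passes to the limit by dominated convergence, and \eqref{eq:frost2} by the portmanteau theorem.
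\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:emp}]
Disks form a Vapnik--Chervonenkis class. The maximal inequality for such classes \cite[Proposition 2.1]{GG} gives, for $0<p\le1$ and an absolute constant $C$,
$$\E\sup_{B\text{ disk},\ \mu_0(B)\le p}\sqrt n\,|\mu_{0,n}(B)-\mu_0(B)|\le C\Big(\sqrt{p\log(e/p)}+\frac{\log(e/p)}{\sqrt n}\Big).$$
Applying it with $(p\vee n^{-1})\wedge1$, we see that the left side is at most $C(p^{1/4}+n^{-1/4})$ for every $p>0$. The first claim follows by taking $p=\kappa\sqrt r$ in
$$G^\rho_n(w)-G_n(w)=\int_{r_n}^\rho\sqrt n\,(\mu_{0,n}-\mu_0)(B(w,r))\,\frac{\dd r}r .$$
For almost every $w$, $\nabla G^\rho_n(w)$ is a normalized sum of centered i.i.d.~vectors bounded by $2/\rho$. Hence $\E\|\nabla G_n^\rho\|^4_{L^4(B_R)}\le C\rho^{-4}$, and Morrey's inequality gives the second claim.
\end{proof}

\section{Bounded densities}
In this section $\mu_0$ has a bounded density, and constants may also depend on $\mu_0$ and $A$. For $w,w'\in\overline B_R$ let $\delta:=|w-w'|$ and $X:=\log\frac{|w-z_1|\vee r_n}{|w'-z_1|\vee r_n}$. Then $|X|\le\big|\log\frac{|w-z_1|}{|w'-z_1|}\big|$, which is at most $2\delta/|w-z_1|$ when $|w-z_1|\ge2\delta$. Therefore
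\begin{align}\label{eq:moments}
|X|\le C\log n,\qquad\E X^2\le C\delta^2\log(2+1/\delta),\qquad\E X^4\le C\delta^2 .
\end{align}

\subsection{Local laws}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Here $K$ is the compact set of the theorem, and we apply the previous results on a larger disk. Let $\eps:=n^{-1/2}\log n$ and $g:=n^{-1/2}G_n$. The function $g$ is $2n^4$-Lipschitz. By \eqref{eq:moments}, Bernstein's inequality and a union bound over pairs from a grid of mesh $n^{-5}$,
\begin{align}\label{eq:ginc}
|g(w)-g(w')|\le C\eps\,(|w-w'|+\eps)\qquad\text{for all }w,w'\in\overline B_R
\end{align}
with probability at least $1-n^{-A-1}$. We work on this event, intersected with the event of Theorem \ref{thm:finite} for $A+1$. Let $\nu_s:=(1-s)\mu_0+s\mu_{0,n}$ and $W_s:=V_{\nu_s}-U_t$. By \eqref{eq:interp} for the pair $\mu_0,\nu_s$,
\begin{align}\label{eq:Ws}
W_s=\int_0^sg\circ\omega_{\nu_{s'}}\,\dd s'+O(1/n)\qquad\text{almost everywhere}.
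\end{align}

(i) The Stieltjes transform $m$ of any probability measure satisfies $\|m(\cdot+h)-m\|_{L^1}\le C|h|\log(2+1/|h|)$ on a fixed disk, because the Cauchy kernel does. The same then holds for each $\omega_{\nu_s}$. So \eqref{eq:ginc} and \eqref{eq:Ws} give
$$\|W_1(\cdot+h)-W_1\|_{L^1(K)}\le C\eps^2\log n\qquad\text{for }|h|\le\eps.$$
Let $\chi_\eps$ be a standard radial mollifier supported in $B_\eps$. Its gradient has integral $0$ and $L^1$ norm $C/\eps$. Together with Theorem \ref{thm:finite}, this yields
$$\big\|\nabla\big((U_{t,n}-U_t)*\chi_\eps\big)\big\|_{L^1(K)}\le C\eps\log n .$$
Integration by parts gives $|\int\varphi*\chi_\eps\,\dd(\mu_{t,n}-\mu_t)|\le C\eps\log n$. Since $\|\varphi-\varphi*\chi_\eps\|_\infty\le\eps$, the claim follows.

(ii) Near $K$, the map $\omega_t$ is Lipschitz and $\Delta W_s\ge-\Delta U_t\ge-C$. Let $Z_s:=W_s-s\,g\circ\omega_t$. Since $|\omega_{\nu_s}-\omega_t|=t|\nabla W_s|$, we get from \eqref{eq:ginc} and \eqref{eq:Ws}
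\begin{align}\label{eq:Zs}
|Z_s|\le C\eps\int_0^1|\nabla W_{s'}|\,\dd s'+C\eps^2 .
\end{align}
By the Riesz decomposition, every subharmonic $v$ satisfies $\avg_{B(z,r)}|\nabla v|\le\frac Cr\avg_{B(z,2r)}|v|$. We apply this for small $r\ge\eps$ to $v=W_s-s\,g(\omega_t(z))+C|\cdot-z|^2$. By \eqref{eq:ginc}, $|v|\le|Z_s|+Cr^2$ on $B(z,2r)$. So
$$\avg_{B(z,r)}|\nabla W_s|\le Cr+\frac Cr\avg_{B(z,2r)}|Z_s| .$$
Put $e(z):=\sup_s\avg_{B(z,r)}|Z_s|$. Inserting the last bound into \eqref{eq:Zs}, we find $C_3\ge1$, independent of $r$, such that near $K$
$$e(z)\le C_3\,\eps r+\frac{C_3\,\eps}r\sup_{|z'-z|\le2r}e(z').$$
Take $r=2C_3\eps$ and iterate $\lceil\log_2n\rceil$ times. The centers move by $O(\eps\log n)=o(1)$ in total, and $e\le C$ by \eqref{eq:Zs}. Hence $e\le C\eps^2$ on $K$.

Now let $B(z_0,\rho)\subseteq K$ with $\eps\le\rho\le1$, and write
$$U_{t,n}-U_t-g(\omega_t(z_0))=(U_{t,n}-V_{\mu_{0,n}})+Z_1+\big(g\circ\omega_t-g(\omega_t(z_0))\big).$$
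Each of the three terms has average modulus at most $C\eps\rho$ on $B(z_0,\rho)$. Integrating against the Laplacian of $\rho^{-2}\psi((\cdot-z_0)/\rho)$ gives the bound $C\|\Delta\psi\|_\infty\,\eps/\rho$.
\end{proof}

\subsection{The circular law at the critical time}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
\emph{Step 1: The field.} By \eqref{eq:moments},
$$\E|G_n(w)-G_n(w')|^4\le C\delta^4\log^2(2+1/\delta)+C\delta^2/n.$$
This is $O(\delta^{2.1})$ for $\delta\ge n^{-10}$. For smaller $\delta$ the fourth moment is also $O(\delta^{2.1})$, because $G_n$ is $2n^{9/2}$-Lipschitz. By Kolmogorov's criterion and the central limit theorem, $G$ has a continuous version and $G_n\to G$ in law in $\mathcal C(\overline B_R)$.

\emph{Step 2: The minimax.} Write $w=\xi+i\eta$. For $|x|<2$ put $c(x):=x^2/4-1/2$ and
$$\Psi_n(x,y):=\sqrt n\,\Big(\M_R\big[u_{\mu_0}+n^{-1/2}G_n\big]\big(x+iy/\sqrt n\big)-c(x)\Big).$$
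The function under this minimax is
$$\Phi^x(w)+n^{-1/2}\big(\eta y+G_n(w)\big)-\frac{y^2}{2n},\qquad\Phi^x(w):=u_{\mu_0}(w)+\tfrac12\Re(w-x)^2 .$$
We have $u_{\mu_0}(w)\le(|w|^2-1)/2$, with equality exactly on $\overline B_1$. So $\Phi^x\le c(x)+(\xi-x/2)^2$, with equality exactly on $\overline B_1$.

On the vertical line $\xi=x/2$, the maximum of $\Phi^x$ is therefore $c(x)$, attained exactly on the chord $I_x:=\overline B_1\cap\{\xi=x/2\}$. On horizontal lines $\Phi^x$ is convex, since $m_0$ is $1$-Lipschitz. So on the horizontal line through an interior point $w_0$ of $I_x$, the minimum of $\Phi^x$ is $c(x)$, attained only at $w_0$.

The vertical line, joined to $\pm iR$ in the valleys, bounds the minimax from above. Each of these horizontal lines bounds it from below. Hence, along any realization with $G_n\to G$ uniformly, the functions $\Psi_n$ are locally uniformly bounded and converge pointwise to
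$$\Psi(x,y):=\max_{w\in I_x}\big(\eta y+G(w)\big).$$
By Skorokhod's representation, $\Psi_n\to\Psi$ in law in $L^1_{\rm loc}((-2,2)\times\R)$.

\emph{Step 3: The zeros.} For $\varphi\in\mathcal C_c^\infty((-2,2)\times\R)$,
\begin{align*}
\int\varphi\,\dd\tilde\mu_n&=\frac1{2\pi}\iint\big(n^{-1/2}\partial_x^2\varphi+n^{1/2}\partial_y^2\varphi\big)(x,y)\;U_{1,n}\big(x+iy/\sqrt n\big)\,\dd x\,\dd y\\
&=\frac1{2\pi}\iint\partial_y^2\varphi\;\Psi_n\,\dd x\,\dd y+o(1)
\end{align*}
in probability. Here we used Theorem \ref{thm:finite} with $r=n^{-1/2}$, Lemma \ref{lem:cont} with $r=r_n$, and $|u_{\mu_0}^{r_n}-u_{\mu_0}|\le r_n^2$.

The function $\Psi(x,\cdot)$ is the Legendre transform of the convex function $-\widehat G(x/2,\cdot)$. So $\partial_y^2\Psi(x,\cdot)$ is the image of $\dd\eta$ on $I_x$ under $-\partial_\eta\widehat G(x/2,\cdot)$. Substituting $x=2\xi$ gives $\frac1{2\pi}\partial_y^2\Psi=\mathcal T_\#\mu_0$. This is a probability measure on $(-2,2)\times\R$, so the convergence in law holds in the weak topology.

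\emph{Step 4: The curves.} Fix $w\in B_1$ and put $X_\delta:=(G(w+i\delta)-G(w))/\delta$ for $0<\delta<1-|w|$. The corresponding difference quotients of $\log|w-a|$ are bounded in $L^{3/2}(\mu_0)$. As $\delta\to0$ they converge pointwise to $\Im(w-a)/|w-a|^2$, which is not in $L^2(\mu_0)$. So $\Var X_\delta\to\infty$, while $\Cov(X_\delta,G(w'))$ stays bounded for every $w'$.

The standard Gaussian $Y_\delta:=X_\delta/\sqrt{\Var X_\delta}$ is thus asymptotically independent of any finitely many values of $G$. By approximation with cylinder events,
$$\P(\mathcal E\cap\{Y_\delta>1\})-\P(\mathcal E)\,\P(Y_\delta>1)\to0$$
for every event $\mathcal E$ determined by $G$. For $\mathcal E=\{\sup_\delta X_\delta\le\kappa\}$ the first probability is eventually $0$, so $\P(\mathcal E)=0$ for every $\kappa$. If $\widehat G=G$ at $w$, then $\sup_\delta X_\delta<\infty$ by concavity. Hence $\widehat G>G$ at $w$ almost surely. By Fubini's theorem, $O:=\{w\in B_1:\widehat G>G\}$ has full $\mu_0$-measure almost surely.

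The function $\widehat G$ is jointly continuous on $B_1$. Indeed, after rescaling the chords to $[-1,1]$, taking the concave majorant is $1$-Lipschitz for the supremum norm. So $O$ is open, and it is a countable union of closed rectangles $[\xi_1,\xi_2]\times[\eta_1,\eta_2]$. On each of them $\widehat G$ is affine in $\eta$, so
$$\partial_\eta\widehat G(\xi,\eta)=\frac{\widehat G(\xi,\eta_2)-\widehat G(\xi,\eta_1)}{\eta_2-\eta_1}$$
is a continuous function of $\xi$ alone. Thus $\mathcal T$ maps each rectangle onto the graph of a continuous function.
\end{proof}

\end{document}
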